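# Lipschitz stable determination of a polytope among all convex conductivity inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in any dimension, finitely many local boundary measurements determine a convex polytope with Lipschitz stability among all convex conductivity inclusions, and that no other convex body satisfies the same estimate. In the plane one generic measurement suffices.

## 1. Introduction

We study the recovery of a convex inclusion in a homogeneous conductor from measurements on a portion of the boundary. We ask at which inclusions this problem is Lipschitz stable when convexity is the only information on the shape. The answer, made precise in Section 2, is that these are exactly the polytopes.

An inclusion is determined by the Dirichlet-to-Neumann map [Is], with logarithmic stability under smoothness assumptions [AD]. This rate is optimal even for small smooth perturbations of a ball [DR], so there is no uniform Hölder estimate on the class of convex bodies. Better rates are known in finite-dimensional classes. Lipschitz stability holds for piecewise constant conductivities on a known partition [AV, Hr], for polygons [BF, BFV], also with unknown conductivity [D], and for polyhedra [ABFV]. General finite-dimensional results are given in [AAS, C].

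For planar polygons, two pairs of Cauchy data give Lipschitz stability [Hk]. With one pair, uniqueness for convex polyhedra goes back to [FI] and local estimates to [BFI]. The available global estimates are of logarithmic type, both in the plane [LT] and in space [T]. In all these global estimates for polyhedral shapes, *both* inclusions are polyhedra with a priori bounds on their sides and angles.

Here the second inclusion is an arbitrary convex set. It may be curved, it may have any number of small faces, and its conductivity is unknown. The competitors thus form an infinite-dimensional class, and there is no correspondence between vertices on which to build a deformation. For convex polygons with known conductivity we obtain the Lipschitz rate from a single measurement. A similar adaptation to polytopes is known in the statistical estimation of convex sets [Br].

Two observations drive the proof. First, a convex competitor is described over each facet by a concave function, and normalized concave functions form a compact family. Second, although the competitor can cut edges and vertices much more deeply than facets, the effect of these cuts on every solution is controlled by their effect on finitely many fixed solutions. We combine these facts with the monotonicity inequalities of [KSS, Ik] and with Runge approximation, as was done for known partitions in [Hr]. We also use the pull-back of the equation to a fixed domain, in the form given in [BFV], and singular solutions as in [AD, BFV].

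Our constants come from compactness and depend on the polytope. In this respect the estimates of [BF, BFV, ABFV], which are uniform in their classes and allow nonconvex shapes, are not superseded.

Section 2 states the results. Section 3 collects the basic tools and proves qualitative stability. Section 4 studies solutions near the faces of the polytope, and Section 5 describes the competitors close to it. The Lipschitz estimate and its converse are proved in Section 6, and the single measurement estimate in Section 7.

## 2. Assumptions and main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain and let $\Sigma\neq\emptyset$ be relatively open in $\partial\Omega$. Let $X$ be the closure in $H^{1/2}(\partial\Omega)$ of the traces of real functions $\psi\in C_c^\infty(\mathbb R^n)$ with $\operatorname{supp}\psi\cap\partial\Omega\subset\Sigma$.

Fix $d_0>0$ and $\kappa_0>1$. Let $\mathcal K$ be the class of nonempty compact convex sets $D\subset\Omega$ with $\operatorname{dist}(D,\partial\Omega)\ge d_0$. For $D\in\mathcal K$ and $\kappa\in[\kappa_0^{-1},\kappa_0]$ set
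$$\gamma_{D,\kappa}=1+(\kappa-1)\chi_D .$$
The local Dirichlet-to-Neumann map $\Lambda_{D,\kappa}:X\to X^*$ is defined by
$$\langle\Lambda_{D,\kappa}f,f'\rangle=\int_\Omega\gamma_{D,\kappa}\nabla u\cdot\nabla u',$$
where $u,u'\in H^1(\Omega)$ solve $\operatorname{div}(\gamma_{D,\kappa}\nabla\,\cdot\,)=0$ with traces $f,f'$.

We fix $k\in[\kappa_0^{-1},\kappa_0]$ with $k\ne1$, and a convex polytope $P\subset\Omega$ with nonempty interior and $\operatorname{dist}(P,\partial\Omega)>d_0$. Let $V$ be its set of vertices and put $d(x)=\operatorname{dist}(x,V)$. For $p\in V$, let $\lambda(p)$ be the least positive degree of a nonzero homogeneous solution for the conductivity equal to $k$ in the tangent cone of $P$ at $p$ and to $1$ outside. Put $\lambda_*=\max_{p\in V}\lambda(p)$.

Let $(f_j)_{j\geq 1}$ be any sequence with dense span in $X$, and set
$$E_M(D,\kappa)=\max_{i,j\le M}\big|\langle(\Lambda_{D,\kappa}-\Lambda_{P,k})f_i,f_j\rangle\big| .$$
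The letters $C,c$ denote positive constants, changing from line to line, which may depend on the objects fixed above but never on $D$ or $\kappa$. We write $d_H$ for the Hausdorff distance.

**Theorem 2.1.** *There exist $M$, $C$ and $\beta\ge0$, with $\beta=0$ if $n=2$, such that for all $D\in\mathcal K$ and $\kappa\in[\kappa_0^{-1},\kappa_0]$*
$$|\kappa-k|+\max_{x\in D}\operatorname{dist}(x,P)+\int_{P\triangle D}d(x)^\beta\,dx\le C\,E_M(D,\kappa)\tag{2.1}$$
*and*
$$d_H(P,D)\le C\,E_M(D,\kappa)^{1/(n-2+2\lambda_*)} .\tag{2.2}$$
*The exponent in (2.2) cannot be increased, even if $E_M$ is replaced by $\|\Lambda_{D,\kappa}-\Lambda_{P,k}\|$.*

In particular, (2.1) is a Lipschitz estimate for the conductivity in $L^1(\Omega)$ if $n=2$, and in $L^1$ outside any neighborhood of the vertices if $n\ge3$. We do not know whether $\beta=0$ is always admissible for $n\ge3$.

**Theorem 2.2.** *Let $K\in\mathcal K$ have nonempty interior and satisfy $\operatorname{dist}(K,\partial\Omega)>d_0$. If $K$ is not a polytope, then for every $\eta>0$ there is $D\in\mathcal K$ with $D\supsetneq K$ and*
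$$\|\Lambda_{D,k}-\Lambda_{K,k}\|\le\eta\,\max_{x\in D}\operatorname{dist}(x,K).$$

**Theorem 2.3.** *Let $n=2$. There are closed hyperplanes $X_p\subset X$, $p\in V$, with the following property. For every $f\in X\setminus\bigcup_pX_p$ there is $C$, depending also on $f$, such that for all $D\in\mathcal K$*
$$|P\triangle D|+\max_{x\in D}\operatorname{dist}(x,P)\le C\,\|(\Lambda_{D,k}-\Lambda_{P,k})f\|_{X^*}.$$

The hyperplane $X_p$ consists of the data whose potential has bounded gradient near $p$.

## 3. Preliminary estimates and qualitative stability

Unless otherwise stated, $\gamma=\gamma_{P,k}$, a *solution* is a weak solution of $\operatorname{div}(\gamma\nabla v)=0$, and $u_f$ is the solution in $\Omega$ with trace $f$.

We shall use two facts about $\sigma=1+(k-1)\chi_\Pi$, where $\Pi$ is a convex polyhedron, possibly unbounded.

First, solutions are smooth up to the relative interior of a facet from either side, with the usual scale invariant interior estimates. Indeed, if $x^*$ is the reflection of $x\notin\Pi$ across the facet, then $v(x)+kv(x^*)$ and $v(x)-v(x^*)$ extend harmonically by even and odd reflection.

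Second, a solution in a connected open set which vanishes on a nonempty open subset vanishes identically. This follows from the first fact, since faces of codimension at least two do not disconnect.

The next lemma is due to [KSS, Ik].

**Lemma 3.1.** *Let $\gamma,\tilde\gamma$ be measurable with values in $[\kappa_0^{-1},\kappa_0]$, and let $u,\tilde u$ be the corresponding solutions with trace $f$. Put $\delta=\tilde\gamma-\gamma$ and $Q(f)=\int\tilde\gamma|\nabla\tilde u|^2-\int\gamma|\nabla u|^2$. Then*
$$|Q(f)|+\int_\Omega|\nabla(\tilde u-u)|^2\le C\int_\Omega|\delta||\nabla u|^2.\tag{3.1}$$
*If $\delta$ does not change sign on a measurable set $A$, then*
$$\int_A|\delta||\nabla u|^2\le C\Big(\int_{\Omega\setminus A}|\delta||\nabla u|^2+|Q(f)|\Big).\tag{3.2}$$

*Proof.* For $w=\tilde u-u$ we have
$$Q(f)=\int\delta|\nabla u|^2-\int\tilde\gamma|\nabla w|^2,\qquad \int\tilde\gamma|\nabla w|^2=-\int\delta\nabla u\cdot\nabla w\le\int\frac{\delta^2}{\tilde\gamma}|\nabla u|^2 .$$
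Hence $\int(\gamma/\tilde\gamma)\delta|\nabla u|^2\le Q(f)\le\int\delta|\nabla u|^2$, and both claims follow. ∎

The same proof gives (3.1) for symmetric matrix coefficients.

**Lemma 3.2.** *Let $K$ be a compact convex set with $0\in\operatorname{int}K$ and $(1+r)K\subset\Omega$, $r>0$. For small $t>0$ and every solution $u\in H^1(\Omega)$ for the conductivity $\gamma_{K,k}$,*
$$\int_{(1+t)K\setminus K}|\nabla u|^2\le Ct\int_{(1+r)K}|\nabla u|^2 .$$

*Proof.* Let $\zeta$ be smooth, supported in $(1+r)K$ and equal to $1$ near $K$. Put $\Phi_t(x)=x+t\zeta(x)x$. As in [BFV], the change of variables $\Phi_t$ leaves the Dirichlet-to-Neumann map unchanged and transforms $\gamma_{(1+t)K,k}$ into $\gamma_{K,k}A(t)$, where
$$A(t)=\det(D\Phi_t)\,(D\Phi_t)^{-1}(D\Phi_t)^{-T},\qquad|A(t)-I|\le Ct\,\chi_{(1+r)K}.$$
By (3.1), $|Q(f)|\le Ct\int_{(1+r)K}|\nabla u|^2$ for the pair $\gamma_{K,k}$, $\gamma_{(1+t)K,k}$. Now apply (3.2) to this pair with $A=\Omega$. ∎

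**Lemma 3.3** (Runge approximation). *Let $\sigma$ be as above, and let $S\subset\Omega$ be compact with $\Omega\setminus S$ connected. If $v$ is a solution for $\sigma$ near $S$, then $\nabla v$ is a limit in $L^2(S)$ of gradients of solutions in $\Omega$ with traces in $X$.*

*Proof.* Let $G\in L^2(S;\mathbb R^n)$ be orthogonal to all these gradients. Let $w\in H^1_0(\Omega)$ satisfy $\int\sigma\nabla w\cdot\nabla\varphi=\int_SG\cdot\nabla\varphi$ for $\varphi\in H^1_0(\Omega)$. The orthogonality says that the conormal derivative of $w$ vanishes on $\Sigma$. So the extension of $w$ by zero is a solution across $\Sigma$, and $w=0$ in $\Omega\setminus S$ by unique continuation. Taking for $\varphi$ a cut-off of $v$ gives $\int_SG\cdot\nabla v=\int\sigma\nabla w\cdot\nabla v=0$. ∎

The complement in $\Omega$ of the union of two compact convex subsets is connected, so the lemma applies to such sets. By density, the traces can be taken in the span of the $f_j$.

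**Lemma 3.4.** *Let $z$ lie in the relative interior $F^\circ$ of a facet $F$ with outer normal $\nu$, and let $r$ be small. For $0<h<r/4$ there are solutions $v_h$ in $\Omega\setminus\{z+h\nu\}$ such that, as $h\to0$,*
$$\int_{\Omega\setminus B(z,r/2)}|\nabla v_h|^2\le C,\qquad\int_{F\cap B(z,r/2)}|\nabla_\tau v_h|^2\ge ch^{1-n},$$
$$\int_{P}|\nabla v_h|^2\to\infty,\qquad h^{n-1}\int_P|\nabla v_h|^2\to0 .$$
*Here $\nabla_\tau$ is the tangential gradient.*

*Proof.* Let $\Gamma$ be the fundamental solution of the Laplacian and $y_\pm=z\pm h\nu$. Put
$$\Gamma_h(x)=\begin{cases}2\Gamma(x-y_+),&(x-z)\cdot\nu\le0,\\ (1+k)\Gamma(x-y_+)+(1-k)\Gamma(x-y_-),&(x-z)\cdot\nu>0.\end{cases}$$
This is a solution in $B(z,4r)\setminus\{y_+\}$. Take $\zeta\in C_c^\infty(B(z,3r))$ equal to $1$ on $B(z,2r)$. Set $v_h=\zeta\Gamma_h+\rho_h$, where $\rho_h\in H^1_0(\Omega)$ cancels the error produced by $\nabla\zeta$. The functions $\rho_h$ are bounded in $H^1$ and are solutions in $B(z,2r)$, so their gradients are uniformly bounded in $B(z,r)$. The claims now follow from $|\nabla\Gamma(x)|=c|x|^{1-n}$ by direct integration. ∎

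**Proposition 3.5.** *If $E_m(D_m,\kappa_m)\to0$, then $\kappa_m\to k$ and $d_H(D_m,P)\to0$.*

*Proof.* By the Blaschke selection theorem we may assume $D_m\to D\in\mathcal K$ and $\kappa_m\to\kappa$. The conductivities converge almost everywhere, so (3.1) gives $\Lambda_{D,\kappa}=\Lambda_{P,k}$. Thus (3.2) holds for $\delta=\gamma_{D,\kappa}-\gamma$ with $Q=0$.

The function $\delta$ does not change sign in $\Omega\setminus P$. If it is not zero there, it is a nonzero constant on a closed ball $B\subset\Omega\setminus P$. Approximate the solution equal to $0$ near $P$ and to $x_1$ near $B$. This contradicts (3.2) with $A=\Omega\setminus P$. Hence $\delta$ is supported in $P$, and by Lemma 3.3 inequality (3.2) holds for all solutions defined near $P$.

If $P\not\subset D$, some ball $B(z,r)$ as in Lemma 3.4 misses $D$. Then (3.2), with $A=P\cap B(z,r)$ and $u=v_h$, fails for small $h$. Therefore $P\subset D$ and $\delta=(\kappa-k)\chi_P$. Taking $A=\Omega$ gives $\kappa=k$, and then $D=P$. ∎

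## 4. Solutions near the faces of the polytope

Let $\sigma=1+(k-1)\chi_\Pi$ as before. For a finite family $\mathcal U$ of solutions put $|\nabla\mathcal U|^2=\sum_{u\in\mathcal U}|\nabla u|^2$. We say that $\mathcal U$ *controls* a point $y$ if, for every $r>0$, there are a constant $C$ and a neighborhood $O$ of $y$ such that
$$|\nabla v(x)|\le C\|\nabla v\|_{L^2(B(y,r))}\,|\nabla\mathcal U(x)|,\qquad x\in O\setminus\partial\Pi,$$
for all solutions $v\in H^1(B(y,r))$.

Suppose that $\Pi$ is a cone with vertex $0$. Let $\varphi_i$ be an orthonormal basis of $L^2(\mathbb S^{n-1},\sigma)$ with
$$-\operatorname{div}_{\mathbb S}(\sigma\nabla_{\mathbb S}\varphi_i)=\lambda_i(\lambda_i+n-2)\,\sigma\varphi_i,\qquad0=\lambda_0<\lambda_1\le\lambda_2\le\cdots .$$
The functions $Y_i=|x|^{\lambda_i}\varphi_i(x/|x|)$ are solutions. Their gradients are $\sigma$-orthogonal on each ball $B_R=B(0,R)$, and every solution in $H^1(B_R)$ is the sum of a series $\sum c_iY_i$. If only degrees $\lambda_i\ge\ell$ occur in the series of $v$, then
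$$\int_{B_s}\sigma|\nabla v|^2\le(s/R)^{n-2+2\ell}\int_{B_R}\sigma|\nabla v|^2,\qquad s\le R.\tag{4.1}$$

**Lemma 4.1.** *Let $\mathcal S$ be a linear space of solutions defined in a fixed neighborhood of $y$. Assume that, for all small $R$, their gradients approximate in $L^2(B(y,R))$ the gradient of every solution defined near $\overline{B(y,R)}$. Then a finite subset of $\mathcal S$ controls $y$.*

*Proof.* If $y\notin\partial\Pi$, take an element of $\mathcal S$ close to $x_1$ and use interior estimates for harmonic functions.

Otherwise let $y=0$, let $T$ be the tangent cone of $\Pi$ at $0$, and let $L$ be the largest linear subspace contained in $T$. We argue by induction on the codimension of $L$, the case just treated being codimension zero. Since $\Pi=T$ near $0$, we work with the conductivity of $T$.

*Step 1.* Let $\theta\in L^\perp$ be a unit vector. Either $\theta\notin\partial T$, or the tangent cone of $T$ at $\theta$ contains $L+\mathbb R\theta$. The span of the $Y_i$ has the approximation property at $\theta$, by Lemma 3.3 in the ball $B_3$. By induction, finitely many $Y_i$ control $\theta$. By compactness of the unit sphere of $L^\perp$, there is a family $\mathcal Y=\{Y_1,\dots,Y_I\}$ such that
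$$|\nabla v(\theta)|\le C\|\nabla v\|_{L^2(B_2)}|\nabla\mathcal Y(\theta)|\tag{4.2}$$
for all solutions $v$ in $B_2$ and all unit vectors $\theta\in L^\perp\setminus\partial T$.

*Step 2.* Let $v$ be a solution in $B_R$, $R\le1$. Write $v=c_0+v'+v''$, where $v'\in\operatorname{span}\mathcal Y$ and $v''$ contains the terms with $i>I$. Clearly $|\nabla v'|\le C_R\|\nabla v\|_{L^2(B_R)}|\nabla\mathcal Y|$. For $s\le R/2$, apply (4.2) to $v''(s\,\cdot)$ and use (4.1):
$$|\nabla v''(s\theta)|\le Cs^{-n/2}\|\nabla v''\|_{L^2(B_{2s})}|\nabla\mathcal Y(\theta)|\le C_R\|\nabla v\|_{L^2(B_R)}\,s^{\lambda_I-1}|\nabla\mathcal Y(\theta)| .$$
By homogeneity, $s^{\lambda_I-1}|\nabla\mathcal Y(\theta)|\le|\nabla\mathcal Y(s\theta)|$. Hence
$$|\nabla v(x'')|\le C_R\|\nabla v\|_{L^2(B_R)}|\nabla\mathcal Y(x'')|,\qquad x''\in(L^\perp\cap B_{R/2})\setminus\partial T.\tag{4.3}$$

*Step 3.* Write $x=x'+x''$ with $x'\in L$ and $x''\in L^\perp$. Translations along $L$ preserve the equation. So (4.3), applied to $v(x'+\cdot)$, gives
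$$|\nabla v(x)|\le C_R\|\nabla v\|_{L^2(B_{2R})}|\nabla\mathcal Y(x'')|\quad\text{for }x\in B_{R/2}\setminus\partial T,$$
for every small $R$. It remains to bound $|\nabla\mathcal Y(x'')|$ by means of $\mathcal S$.

Fix a small $R$ and choose $w_i\in\mathcal S$, $i\le I$, with $\|\nabla(w_i-Y_i)\|_{L^2(B_{2R})}\le\eta$. By continuity of translations, $\|\nabla(w_i(x'+\cdot)-Y_i)\|_{L^2(B_R)}\le2\eta$ for small $x'$. Then (4.3) yields
$$|\nabla w_i(x)-\nabla Y_i(x'')|\le2\eta C_R|\nabla\mathcal Y(x'')| .$$
For small $\eta$, the family $\mathcal U=\{w_i\}$ therefore satisfies $|\nabla\mathcal U(x)|\ge\frac12|\nabla\mathcal Y(x'')|$ near $0$. ∎

**Proposition 4.2.** *There is $J$ such that $\omega=\sum_{j\le J}|\nabla u_{f_j}|^2$ has the following properties.*

(a) *If $S\subset O\subset\Omega$, with $S$ compact and $O$ open, there are $C$ and a neighborhood $U$ of $P$ such that $|\nabla v|^2\le C\omega\|\nabla v\|^2_{L^2(O)}$ a.e. in $S\cap U$, for all solutions $v$ in $O$.*

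(b) *$\omega\ge c$ near each point of $P\setminus V$, and $\omega\ge c\,d^\beta$ in $P$ for some $\beta\ge0$.*

(c) *$\int_{P\cap B(p,\rho)}\omega\ge c\rho^{\,n-2+2\lambda(p)}$ for $p\in V$ and small $\rho$.*

*Proof.* By Lemmas 3.3 and 4.1, each point of $\Omega$ is controlled by finitely many $u_{f_j}$. If such a family $\mathcal U$ controls $y$, it controls every nearby point $y'$. Indeed, $y'$ is controlled by finitely many solutions in $\Omega$, and their gradients are bounded by $C|\nabla\mathcal U|$ in a neighborhood of $y$ that does not depend on the solutions. By compactness, one family $\{u_{f_j}\}_{j\le J}$ controls all points of $P$. Covering $S\cap P$ gives (a).

A point of $P\setminus V$ lies in the relative interior of a face of positive dimension. If $e$ is a unit vector parallel to that face, $x\cdot e$ is a solution near the point. Hence $\omega\ge c$ there.

Let $p=0$ be a vertex with tangent cone $T$. By Lemma 4.1, a finite family $\mathcal Y=\{Y_1,\dots,Y_I\}$ controls all points of $T\cap\mathbb S^{n-1}$. The preceding argument gives $|\nabla\mathcal Y|\ge c$ on this set. Thus $\omega\ge c|\nabla\mathcal Y|^2\ge c|x|^{2\lambda_I-2}$ in $T$ near $0$, which proves (b).

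Finally, $\omega\ge c|\nabla Y_1|^2$ near $0$, and $Y_1$ is not constant in $T$ by unique continuation. This gives (c). ∎

In the plane the corner behavior is explicit, see also [BFI].

**Lemma 4.3.** *Let $n=2$, and let $P$ coincide with the sector $\{|\theta|\le\alpha/2\}$, $\alpha<\pi$, near the vertex $p=0$. Then $\lambda:=\lambda_1\in(\frac12,1)$ and $\lambda_2>1$. In the sector, $Y_1$ is a multiple of $r^\lambda\cos\lambda\theta$ if $k>1$, and of $r^\lambda\sin\lambda\theta$ if $k<1$. Every solution near $p$ has the form*
$$v=v(p)+c_p(v)Y_1+v',\qquad|\nabla v'|+r|\nabla^2v'|\le C_vr^{\lambda_2-1}\ \text{ off }\partial P.\tag{4.4}$$
*For small $\rho$ and solutions $v$ in $B_\rho$,*
$$|\nabla v(x)|\le C\rho^{-\lambda}|x|^{\lambda-1}\|\nabla v\|_{L^2(B_\rho)},\qquad|x|\le\rho/2.\tag{4.5}$$
*Moreover $|\nabla Y_1|^2$ and $\omega$ are comparable to $r^{2\lambda-2}$ near $p$. In particular, one can take $\beta=0$ in Proposition 4.2.*

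*Proof.* Separate the homogeneous solutions into even and odd ones. For a degree $\ell\in(0,1]$ the transmission conditions read
$$k^{\pm1}\tan\frac{\ell\alpha}2+\tan\ell\Big(\pi-\frac\alpha2\Big)=0,$$
with $+$ in the even case and $-$ in the odd case. The left side is positive for $\ell<\pi/(2\pi-\alpha)$. On $(\pi/(2\pi-\alpha),1]$ it increases from $-\infty$ to $(k^{\pm1}-1)\tan(\alpha/2)$. So there is exactly one root in total, and it lies in $(\frac12,1)$.

In each phase, $|\nabla Y_1|$ is a nonzero multiple of $r^{\lambda-1}$. Estimates (4.4) and (4.5) follow from (4.1) and the interior estimates on balls of radius comparable to $|x|$. The bounds on $\omega$ follow from (4.5) and Proposition 4.2(a). ∎

## 5. The movement from $P$ to a convex competitor

Place the origin in the interior of $P$ and set
$$a(D)=\min\{a\ge0:D\subset(1+a)P\},\qquad N(D,\kappa)=a(D)+|\kappa-k|+\int_{P\setminus D}\omega .$$
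The number $a(D)$ is comparable to $\max_{x\in D}\operatorname{dist}(x,P)$, and $N$ is bounded.

In this section we consider a sequence with $D_m\to P$, $\kappa_m\to k$ and $N_m=N(D_m,\kappa_m)>0$. We write $a_m=a(D_m)$ and $\delta_m=\gamma_{D_m,\kappa_m}-\gamma$. By convexity $D_m\supset(1-o(1))P$, so $N_m\to0$. Lemma 3.2 gives
$$\int_{D_m\setminus P}\omega\le Ca_m,\qquad\int_{P\triangle D_m}\omega\le CN_m.\tag{5.1}$$
Hence, with $S$, $O$ and $v$ as in Proposition 4.2(a) and $m$ large,
$$\int_{S\cap(P\triangle D_m)}|\nabla v|^2\le CN_m\|\nabla v\|^2_{L^2(O)}.\tag{5.2}$$

Let $F$ be a facet with outer normal $\nu$. For $x\in F^\circ$ put
$$g_m(x)=\max\{t:x+t\nu\in D_m\}.$$
On each compact convex set $Z\subset F^\circ$ this function is defined and concave for large $m$. Over $Z$ and near $F$, the set $P\triangle D_m$ is the region between $F$ and the graph of $g_m$.

**Proposition 5.1.** *We have $|g_m|+|\nabla g_m|\le C_ZN_m$ a.e. on $Z$. Along a subsequence, $g_m/N_m$ converges locally uniformly on each $F^\circ$ to a concave function $g$. If $g=0$ on all facets, then $a_m=o(N_m)$ along this subsequence.*

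*Proof.* By (5.1) and Proposition 4.2(b), $\int_Z|g_m|\le C_ZN_m$ for every $Z$. Concave functions that are bounded in $L^1_{\rm loc}$ are locally uniformly bounded and Lipschitz. This gives the first two claims.

Suppose that $g=0$ and $a_m\ge cN_m$ for infinitely many $m$. Passing to a further subsequence, there are a facet $F\subset\{x\cdot\nu=b\}$, $b>0$, and points $x_m\in D_m$ such that $x_m\cdot\nu=(1+a_m)b$ and $x_m\to x\in F$. Fix $z\in F^\circ$. The midpoint of $x_m$ and $z+g_m(z)\nu$ belongs to $D_m$ and has height $(ba_m+g_m(z))/2$ above the plane of $F$. Its projection tends to $(x+z)/2\in F^\circ$. Hence $g((x+z)/2)\ge bc/2$, a contradiction. ∎

## 6. Lipschitz stability estimate

### 6.1. Bound from below for the data

**Proposition 6.1.** *There are $M$ and $C$ such that $N(D,\kappa)\le CE_M(D,\kappa)$ for all $D\in\mathcal K$ and $\kappa\in[\kappa_0^{-1},\kappa_0]$.*

*Proof.* Otherwise there are $(D_m,\kappa_m)$ with $N_m>mE_m(D_m,\kappa_m)$. By Proposition 3.5 we are in the setting of Section 5, and we pass to the subsequence of Proposition 5.1. For $f$ in the span of the $f_j$,
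$$\langle(\Lambda_{D_m,\kappa_m}-\Lambda_{P,k})f,f\rangle=o(N_m).$$

Let $v$ be a solution near $P$, and let $\delta_m$ have constant sign on $A_m$. We claim that
$$\limsup_m\frac1{N_m}\int_{A_m}|\delta_m||\nabla v|^2\le C\limsup_m\frac1{N_m}\int_{\Omega\setminus A_m}|\delta_m||\nabla v|^2,\tag{6.1}$$
with $C$ independent of $v$. For $v=u_f$, with $f$ as above, this follows from (3.2). In general, approximate $v$ on a small dilate $(1+2t)P$ by Lemma 3.3. The approximation error is controlled uniformly in $m$ by (5.2), with $S=(1+t)P$, and by the bound $|\delta_m|\le N_m$ on $P\cap D_m$.

*Step 1: $g=0$.* Suppose that $g(z)\ne0$ at some $z\in F^\circ$. Choose $r$ so small that $|g|\ge c$ on $F\cap\overline{B(z,r)}$. For large $m$, $\delta_m$ is constant on $A_m=(P\triangle D_m)\cap B(z,r)$, and $|\delta_m|\ge c$ there.

Apply (6.1) to the functions $v_h$ of Lemma 3.4. Their tangential gradient is continuous across $F$, so the left side is at least $ch^{1-n}$. On the right side, $P\cap D_m$ contributes at most $\int_P|\nabla v_h|^2$. The set $(P\triangle D_m)\setminus B(z,r)$ contributes at most a constant independent of $h$, by (5.2) with $O=\Omega\setminus\overline{B(z,r/2)}$. Thus
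$$ch^{1-n}\le C\Big(1+\int_P|\nabla v_h|^2\Big),$$
which is false for small $h$. Hence $g=0$, and $a_m=o(N_m)$ by Proposition 5.1.

*Step 2: $|\kappa_m-k|=o(N_m)$.* Fix any $z\in F^\circ$ and apply (6.1) to $v_h$ with $A_m=P\cap D_m$. Since $g=0$, the set $(P\triangle D_m)\cap B(z,r)$ has measure $o(N_m)$ and does not contribute. Therefore
$$\Big(\limsup_m\frac{|\kappa_m-k|}{N_m}\Big)\int_P|\nabla v_h|^2\le C,$$
and we let $h\to0$.

*Step 3.* Apply (3.2) to $u_{f_1},\dots,u_{f_J}$ with $A=P\setminus D_m$, and use (5.1):
$$\int_{P\setminus D_m}\omega\le C(a_m+|\kappa_m-k|)+o(N_m)=o(N_m).$$
The three steps give $N_m=o(N_m)$, which is absurd. ∎

### 6.2. Proof of Theorem 2.1

Estimate (2.1) follows from Proposition 6.1, Proposition 4.2(b), Lemma 4.3 and $|D\setminus P|\le Ca(D)$.

The convex function $\operatorname{dist}(\cdot,D)$ attains its maximum $\rho$ over $P$ at a vertex $p$. Then $P\cap B(p,\rho)\subset P\setminus D$. Since $\rho$ is bounded, Proposition 4.2(c) gives $\rho^{\,n-2+2\lambda_*}\le CE_M$. As $n-2+2\lambda_*\ge1$ and $E_M$ is bounded, this and (2.1) prove (2.2).

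For the optimality, take a vertex with $\lambda(p)=\lambda_*$ and a unit vector $e$ with $(x-p)\cdot e\ge c|x-p|$ on $P$. For small $\rho$ let $D=P\cap\{(x-p)\cdot e\ge\rho\}$. Then $d_H(P,D)\ge\rho$ and $P\setminus D\subset B(p,C\rho)$. By (3.1) and (4.1), $\|\Lambda_{D,k}-\Lambda_{P,k}\|\le C\rho^{\,n-2+2\lambda_*}$. ∎

**Remark 6.2.** Let $\Omega$ be the unit disc, $\Sigma=\partial\Omega$ and $d_0<1/4$. Consider the compact class of convex bodies between $\overline B_{1/4}$ and $\overline B_{3/4}$, on which the uniform modulus of stability is logarithmic [CFR, DR]. Let $\mathcal A_L$ be the set of bodies $K$ in the class such that $|K\triangle D|\le L\|\Lambda_{K,k}-\Lambda_{D,k}\|$ for all $D$ in the class. These sets are closed, because $\Lambda_{K,k}$ is norm continuous in $K$ by monotonicity and the pull-back in Lemma 3.2. By Theorem 2.1 their union contains all polygons of the class. Hence every probability law carried by polygons gives mass arbitrarily close to one to some $\mathcal A_L$. On $\mathcal A_L$ the conductivity is Hölder stable in $L^2$ with exponent $1/2$. A class of inclusions with this behavior is asked for in [FS, Section 4].

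### 6.3. Proof of Theorem 2.2

Assume $0\in\operatorname{int}K$ and $(1+3r)K\subset\Omega$. Let $U_j$ be the solutions for $\gamma_{K,k}$ whose traces form an orthonormal basis of $X$, and put $\omega_K=\sum_j|\nabla U_j|^2$.

On the closure of the shell $(1+2r)K\setminus(1+r)K$, point values of solutions are uniformly bounded linear functionals of the trace. So $\sum_jU_j^2$ is bounded there, and Caccioppoli's inequality gives $\omega_K\in L^1((1+r)K)$. By (3.1) and Lemma 3.2, for $D\supset K$ and small $t$,
$$\|\Lambda_{D,k}-\Lambda_{K,k}\|\le C\int_{D\setminus K}\omega_K,\qquad\int_{\{0<\operatorname{dist}(\cdot,K)\le t\}}\omega_K\le Ct.\tag{6.2}$$

The boundary points with a unique outer normal are dense in $\partial K$ [S, Section 2.2]. If they had only finitely many normals, $K$ would be the intersection of the corresponding half-spaces. So for any $I$ we can choose such points $x_1,\dots,x_I$ with distinct normals $\nu_i$. Put $D_i=\operatorname{conv}(K\cup\{x_i+t\nu_i\})$. Then $\max_{x\in D_i}\operatorname{dist}(x,K)=t$.

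The sets $D_i\setminus K$ are pairwise disjoint for small $t$. Indeed, let $x\in D_i\setminus K$, let $\nu$ be the unit vector pointing to $x$ from its projection on $K$, and let $h_K$ be the support function. Then $x\cdot\nu>h_K(\nu)$, which forces $h_K(\nu)-x_i\cdot\nu<t$. On the unit sphere the left side is continuous and nonnegative, and it vanishes only at $\nu_i$. So $\nu$ is close to $\nu_i$ when $t$ is small.

By (6.2), some $i$ satisfies $\|\Lambda_{D_i,k}-\Lambda_{K,k}\|\le Ct/I$, with $C$ independent of $I$. Take $I$ large. ∎

## 7. A single measurement in the plane

Let $n=2$. The functional $f\mapsto c_p(u_f)$ is continuous on $X$, and it is nonzero by Lemma 3.3. Let $X_p$ be its kernel. Fix $f\notin\bigcup_pX_p$ and write $u=u_f$. By Lemma 4.3, $|\nabla u|^2$ is comparable to $\omega$ near each vertex.

It suffices to prove that $N(D,k)\le C\|(\Lambda_{D,k}-\Lambda_{P,k})f\|_{X^*}$. Suppose on the contrary that there are $D_m\in\mathcal K$ with $N_m=N(D_m,k)>0$ and
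$$\|(\Lambda_{D_m,k}-\Lambda_{P,k})f\|_{X^*}=o(N_m).\tag{7.1}$$

We first show that $D_m\to P$, by the argument of [FI]. Let $D$ be a limit point of the sequence. Its potential has the same Cauchy data on $\Sigma$ as $u$, so it equals $u$ in the connected set $\Omega\setminus(D\cup P)$. A vertex $p\notin D$ is impossible, because $\nabla u$ is unbounded in the exterior sector at $p$. Thus $P\subset D$. Now (3.2) gives $\nabla u=0$ in $D\setminus P$, and $D=P$ by unique continuation.

We can therefore use Section 5. Let $g$ be the limit given by Proposition 5.1. By (5.1) and Fatou's lemma,
$$\int_{\partial P}|g|\,\omega\,ds<\infty,\tag{7.2}$$
where $\omega$ is taken from inside $P$.

### 7.1. The derivative in the direction $g$

Let $u_m$ be the potential for $D_m$, and put $w_m=u_m-u$. By (3.1) and (5.2),
$$\int_\Omega|\nabla w_m|^2+\int_\Omega|\delta_m||\nabla u_m|^2\le CN_m.\tag{7.3}$$
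For $\varphi\in H^1_0(\Omega)$ we have $\int\gamma\nabla w_m\cdot\nabla\varphi=-\int\delta_m\nabla u_m\cdot\nabla\varphi=o(\sqrt{N_m})$, since $|P\triangle D_m|\to0$. Hence $w_m/\sqrt{N_m}$ tends to $0$ weakly in $H^1_0$ and strongly in $L^2$. Define
$$\mathcal L_m(\varphi)=\frac1{N_m}\int_\Omega\delta_m\nabla u_m\cdot\nabla\varphi .$$
For $f'\in X$ we have $N_m\mathcal L_m(u_{f'})=\langle(\Lambda_{D_m,k}-\Lambda_{P,k})f,f'\rangle$. So (7.1), Lemma 3.3, (5.2) and (7.3) give
$$\mathcal L_m(v)\to0\quad\text{for every solution }v\text{ defined near }P.\tag{7.4}$$

Below, $\tau$ is the counterclockwise unit tangent to $\partial P$, and derivatives on $\partial P$ are taken from inside.

**Lemma 7.1.** *Let $\varphi$ be Lipschitz near $P$ and a solution near each open side. Then*
$$\mathcal L_m(\varphi)\to(k-1)\int_{\partial P}g\,(\partial_\tau u\,\partial_\tau\varphi+k\,\partial_\nu u\,\partial_\nu\varphi)\,ds .$$

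*Proof.* Since $\omega\ge cr^{2\lambda(p)-2}$ in $B(p,r)$, (5.1) gives $|(P\triangle D_m)\cap B(p,r)|\le CN_mr^{2-2\lambda(p)}$. By (7.3), this disc contributes $O(r^{1-\lambda(p)})$ to $\mathcal L_m(\varphi)$, uniformly in $m$. The limit integral converges by (7.2). It is therefore enough to consider the thin region over a compact segment of an open side.

Use coordinates $(s,t)$ along $\tau$ and $\nu$. On a small rectangle around the segment put $\Psi_m(s,t)=(s,t+g_m(s))$. The function $\tilde u_m=u_m\circ\Psi_m$ solves $\operatorname{div}(\gamma A_m\nabla\tilde u_m)=0$, with $|A_m-I|\le CN_m$ by Proposition 5.1. On this rectangle
$$\|\tilde u_m-u\|_{L^2}\le C\|w_m\|_{L^2(\Omega)}+CN_m=o(\sqrt{N_m}).$$
By Caccioppoli's inequality, $\|\nabla(\tilde u_m-u)\|_{L^2}=o(\sqrt{N_m})$ on a smaller rectangle. The thin region has area $O(N_m)$, so in $\mathcal L_m(\varphi)$ we may replace $\nabla u_m$ by $(\nabla u)\circ\Psi_m^{-1}$.

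Where $g_m>0$ we have $\delta_m=k-1$. There $(\nabla u)\circ\Psi_m^{-1}$ approaches the inner trace of $\nabla u$, and $\nabla\varphi$ approaches its outer trace $(\partial_\tau\varphi,k\partial_\nu\varphi)$. Where $g_m<0$ we have $\delta_m=1-k$, and the two traces are interchanged. Both cases give the stated density. ∎

**Lemma 7.2.** *For every harmonic polynomial $q$,*
$$\int_{\partial P}g\,(\partial_\tau u\,\partial_\tau q+k\,\partial_\nu u\,\partial_\nu q)\,ds=0.\tag{7.5}$$

*Proof.* For a side $F$, let $R_F$ be the reflection in its line, and put
$$q_F=\tfrac{1+k}2\,q+\tfrac{1-k}2\,q\circ R_F .$$
This is a harmonic polynomial with $q_F=q$ and $\partial_\nu q_F=k\partial_\nu q$ on the line.

Fix a small $c_1>0$. Choose cut-offs $\zeta_F$, smooth outside $V$, equal to $1$ where $\operatorname{dist}(x,F)\le c_1d(x)$ and to $0$ where $\operatorname{dist}(x,F)\ge2c_1d(x)$, with $|\nabla^i\zeta_F|\le Cd^{-i}$ for $i=1,2$. Define $\varphi=q$ in $P$ and $\varphi=q+\sum_F\zeta_F(q_F-q)$ outside $P$, and cut $\varphi$ off near $\partial\Omega$.

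Since $|q_F-q|\le Cd$ on the support of $\zeta_F$, the function $\varphi$ is Lipschitz. Moreover $\psi=\operatorname{div}(\gamma\nabla\varphi)$ satisfies
$$|\psi|\le C/d,\qquad\psi=0\ \text{ where }\operatorname{dist}(x,P)<c_1d(x).$$
By Lemma 7.1 it is enough to show that $\mathcal L_m(\varphi)\to0$.

Let $\psi_j$ be the restriction of $\psi$ to $\{2^{-j}\le d<2^{1-j}\}$, and let $z_j\in H^1_0(\Omega)$ solve $\operatorname{div}(\gamma\nabla z_j)=\psi_j$. Fix $\vartheta\in(\lambda_*,1)$. The embedding $L^{2/(1+\vartheta)}\subset H^{-1}$ gives $\|\nabla z_j\|_{L^2}\le C2^{-j\vartheta}$, and $\varphi=\sum_jz_j$ in $H^1_0$. Each $z_j$ is a solution near $P$, so $\mathcal L_m(z_j)\to0$ by (7.4). It remains to control the sum.

Suppose that $2^{-j}\ge C_1N_m$, with $C_1$ large. A point $x\in P\triangle D_m$ has distance at most $CN_m$ from $P$. So $z_j$ is a solution in a disc centered at $x$ of radius $c\max\{2^{-j},d(x)\}$. If $d(x)\geq c'2^{-j}$, with $c'$ a small constant, interior estimates give $|\nabla z_j(x)|\le C\|\nabla z_j\|_{L^2}/d(x)$. Otherwise we use (4.5) with $\rho=c_12^{-j}$. In both cases
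$$|\nabla z_j(x)|\le C2^{j\lambda_*}\|\nabla z_j\|_{L^2}\sqrt{\omega(x)} .$$
By (5.1) and (7.3), $|\mathcal L_m(z_j)|\le C2^{-j(\vartheta-\lambda_*)}$, which is summable.

For the remaining $j$, (7.3) gives $|\mathcal L_m(z_j)|\le CN_m^{-1/2}2^{-j\vartheta}$. These terms add up to $O(N_m^{\vartheta-1/2})$, which tends to $0$ because $\vartheta>\lambda_*>1/2$. Dominated convergence completes the proof. ∎

### 7.2. Behavior of $g$ at the vertices

We treat (7.5) as a Riemann–Hilbert problem, a classical device for one measurement in the plane [AIP]. The point here is that $g$ could a priori tend to $-\infty$ at a vertex.

**Lemma 7.3.** *The function $g$ tends to $0$ at both endpoints of every side.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$ and put $W=\partial_\tau u-ik\,\partial_\nu u$ on $\partial P$. If $G$ is a holomorphic polynomial with real part $q$, then $G'\tau=\partial_\tau q+i\partial_\nu q$. So (7.5), applied to $G$ and $iG$, says that
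$$\oint_{\partial P}gWz^j\,dz=0\qquad\text{for all }j\ge0 .$$
The density $gW$ is integrable by (7.2), and it is locally Lipschitz on the open sides. Its Cauchy integral $\mathcal F$ vanishes outside $P$. By the Plemelj formulas [M], $\mathcal F$ is continuous from inside $P$ up to the open sides, with boundary values $gW$.

Take a vertex $p=0$, with the notation of Lemma 4.3. By (7.2), $\int_{\partial P}|gW||\xi|^{\lambda-1}ds(\xi)<\infty$. Also
$$\int_{r<|z|<2r}\frac{dx\,dy}{|z-\xi|}\le C\min\Big\{r,\frac{r^2}{|\xi|}\Big\}\le Cr^{2-\lambda}|\xi|^{\lambda-1}.$$
Hence the mean of $|\mathcal F|$ over $P\cap\{r<|z|<2r\}$ is $O(r^{-\lambda})$.

Define $\phi\in(0,\pi/2)$ and $\mu>0$ by
$$\tan\phi=\max\{k,k^{-1}\}\tan\frac{\lambda\alpha}2,\qquad\mu=\frac{\pi-2\phi}\alpha .$$
Since $\phi>\lambda\alpha/2$, we have
$$\lambda+\mu<\pi/\alpha.\tag{7.6}$$

Let $W_1$ be defined as $W$, with $Y_1$ in place of $u$. On the side $\theta=\pm\alpha/2$ we have $\partial_\tau=\mp\partial_r$ and $\partial_\nu=\pm r^{-1}\partial_\theta$. The formulas for $Y_1$ then show that $W_1$ is a nonzero real multiple of $r^{\lambda-1}e^{\mp i\phi}$ if $k>1$, and of $ir^{\lambda-1}e^{\mp i\phi}$ if $k<1$. On the same side $z^{-\mu}$ has argument $\mp(\pi/2-\phi)$. Thus, for one constant $e\in\{1,i\}$, the function $eW_1z^{-\mu}$ is real on both sides.

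By (4.4), near $p$ we can write $W=c_p(u)W_1e^{b}$, where $b$ is Hölder continuous on the two sides and $b(0)=0$. Map the sector onto a half-plane by $Z=z^{\pi/\alpha}$. Take the Schwarz integral of a compactly supported Hölder extension of $\operatorname{Im}b$. It gives a bounded holomorphic function $B$, continuous up to the boundary [M], with $\operatorname{Im}B=\operatorname{Im}b$ on the boundary near $0$.

The function $\widetilde{\mathcal F}=e\,\mathcal Fz^{-\mu}e^{-B}$, in which the first factor is the constant chosen above, is real on the boundary near $Z=0$. By reflection it extends to a punctured disc. Its mean modulus on the annulus $\rho<|Z|<2^{\pi/\alpha}\rho$ is $O(\rho^{-(\lambda+\mu)\alpha/\pi})$, which is $o(1/\rho)$ by (7.6). So its Laurent coefficients of negative index vanish, and $\widetilde{\mathcal F}$ is bounded near $0$.

Therefore $|gW|\le Cr^\mu$, that is, $|g|\le Cr^{\mu+1-\lambda}$. ∎

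### 7.3. Proof of Theorem 2.3

The function $g$ is concave on each side and vanishes at the endpoints. Hence it is bounded and nonnegative.

For $t>0$, the function $u(x/(1+t))$ is harmonic near $P$. It is thus a limit in $C^1(P)$ of harmonic polynomials and can replace $q$ in (7.5). As $t\to0$, its gradient converges in $L^2(\partial P)$ to the inner trace of $\nabla u$. This follows by dominated convergence, since $|\nabla u|\le Cd^{\lambda(p)-1}$ near each vertex $p$, $\lambda(p)>1/2$, and $d(x/(1+t))\ge c\,d(x)$ on $\partial P$ for small $t$. We obtain
$$\int_{\partial P}g\,(|\partial_\tau u|^2+k|\partial_\nu u|^2)\,ds=0 .$$
If $g$ were not identically zero on some side, it would be positive on the whole open side, while $\nabla u\ne0$ near its endpoints. So $g=0$, and $a_m=o(N_m)$ by Proposition 5.1.

Now (3.2) with $A=P\setminus D_m$, Lemma 3.2 and (7.1) give
$$\int_{P\setminus D_m}|\nabla u|^2\le Ca_m+o(N_m)=o(N_m).$$
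In small discs around the vertices, $\omega\le C|\nabla u|^2$. Outside these discs $\omega$ is bounded, and $P\setminus D_m$ has measure $o(N_m)$ because $g=0$. Hence $\int_{P\setminus D_m}\omega=o(N_m)$, and $N_m=o(N_m)$.

This contradiction proves that $N(D,k)\le C\|(\Lambda_{D,k}-\Lambda_{P,k})f\|_{X^*}$. Since $\omega\ge c$ in $P$ and $|D\setminus P|\le Ca(D)$, the theorem follows. ∎
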